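\documentclass[11pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[subsection]{Remark}

\newcommand\cC{\mathcal{C}}
\newcommand\cD{\mathcal{D}}
\newcommand\cK{\mathcal{K}}
\newcommand\cO{\mathcal{O}}
\newcommand\cY{\mathcal{Y}}
\newcommand\cZ{\mathcal{Z}}
\newcommand\fM{\mathfrak{M}}
\newcommand\sM{\mathsf{M}}
\newcommand\sC{\mathsf{C}}
\newcommand\sK{\mathsf{K}}
\newcommand\oM{\overline{M}}
\renewcommand\AA{\mathbb{A}}
\newcommand\GG{\mathbb{G}}
\newcommand\PP{\mathbb{P}}
\newcommand\RR{\mathbb{R}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\cq{/\!/}
\newcommand\lra{\longrightarrow}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Gr}{Gr}
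\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title[Chow Quotients of Toric Bundles as Moduli of Stable Log Maps]{Chow Quotients of Toric Bundles\\ as Moduli of Stable Log Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a projective normal toric variety and $\Gamma$ any genus zero discrete data. We show that the coarse moduli space of stable log maps to $X$ of type $\Gamma$ is the normalized Chow quotient by $\PGL_2$ of an explicit toric variety, an $X$-bundle over $(\PP^1)^n$. The case of $n=2$ marked points is a theorem of Chen and Satriano. We extend the result to non-toric targets and to sources of every dimension, and we show that the normalization cannot be omitted.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}
All schemes and stacks are defined over an algebraically closed field $k$ of characteristic zero.

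Let $X$ be a projective normal toric variety with torus $T$. For a rank one subtorus $T_0\subset T$, Chen and Satriano \cite{CS} proved that the normalization of the Chow quotient $X\cq T_0$ of \cite{KSZ} is the coarse space of a stack of stable log maps to $X$, in the sense of \cite{Ch,AC,GS}. The maps in their theorem have genus zero and exactly two marked points. We prove here that \emph{every} stack of genus zero stable log maps to $X$ is coarsely represented by the normalized Chow quotient of a toric variety. To achieve this, we replace $X$ by a bundle with fiber $X$, and $T_0$ by $\PGL_2$.

Suppose that a connected algebraic group $G$ acts on a projective variety $P$. On a dense open subset of $P$, the rule $p\mapsto[\overline{Gp}]$ is a morphism to the Chow variety $C(P)$, which we always take with its classical structure, given by Chow forms. The \emph{Chow quotient} $P\cq G$ is the closure of the image \cite{Ka}.

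Let $N$ be the cocharacter lattice of $T$. Genus zero discrete data $\Gamma=(0,\beta,n,\{c_i\})$ for $X$ amount to contact orders $c_1,\dots,c_n\in N$ with $\sum c_i=0$; these determine the curve class $\beta$. We assume that $\beta\neq0$ or $n\geq3$, and write $\cK_\Gamma(X)$ for the stack of stable log maps of type $\Gamma$. The contact orders define a homomorphism
\[
c:\GG_m^n\lra T,\qquad c(h)=c_1(h_1)\cdots c_n(h_n),
\]
which is trivial on the diagonal. Let $V=k^2$, and let $E=(V^\vee\smallsetminus0)^n$ be the space of $n$-tuples $\ell=(\ell_1,\dots,\ell_n)$ of nonzero linear forms. Set
\begin{equation}\label{eq:bundle}
X_\Gamma:=(E\times X)/\GG_m^n,\qquad h\cdot(\ell,x)=(h_1\ell_1,\dots,h_n\ell_n,\,c(h)^{-1}x).
\end{equation}
This is an $X$-bundle over $(\PP^1)^n$, and it is again a projective normal toric variety. For example, if $X=\PP^1$ then $X_\Gamma=\PP(\cO\oplus\cO(c_1,\dots,c_n))$. Because $\sum c_i=0$, the formula $g\cdot[\ell,x]=[\ell\circ g^{-1},x]$ defines an action of $\PGL(V)$ on $X_\Gamma$. Our main theorem is the following.

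\begin{theorem}\label{thm:main}
For all genus zero discrete data $\Gamma$, the coarse moduli space of $\cK_\Gamma(X)$ is the normalization of $X_\Gamma\cq\PGL_2$.
\end{theorem}

\begin{remark}
If $n=2$ and $T_0$ is the image of $c_1$, then $X_\Gamma\cq\PGL_2$ and $X\cq T_0$ have the same normalization (Corollary \ref{cor:torus}), so we recover \cite[Thm 1.1]{CS}. If $X$ is a point, we recover the normalized form of Kapranov's isomorphism $\oM_{0,n}\simeq(\PP^1)^n\cq\PGL_2$ \cite{Ka}.
\end{remark}

We deduce Theorem \ref{thm:main} from a statement in which the target need not be toric. Let $X\subset\PP^m$ be a projective log smooth variety with generalized Deligne--Faltings log structure. This covers smooth varieties with a possibly empty simple normal crossings divisor, and toric varieties by \cite[Appendix]{CS}. Let $\Gamma$ be genus zero discrete data of degree $d$, and consider the space of marked \emph{quasimaps}
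\[
Q:=(\PP^1)^n\times\PP\big(H^0(\PP^1,\cO(d))^{\oplus(m+1)}\big).
\]
Let $\cK^\circ_\Gamma(X)\subset\cK_\Gamma(X)$ be the open locus of non-degenerate maps, where the log structure of the base is trivial. A non-degenerate map, together with an identification of its source with $\PP^1$, gives a point of $Q$.

\begin{theorem}\label{thm:target}
Let $\cK'$ be an irreducible component of $\cK_\Gamma(X)$ which meets $\cK^\circ_\Gamma(X)$, and let $Q'\subset Q$ be the closure of the set of parameterized non-degenerate maps in $\cK'$. Then the normalization of $Q'\cq\PGL_2$ is the coarse moduli space of the normalization of $\cK'$.

If the log tangent bundle of $X$ is nef, then the coarse moduli space of $\cK_\Gamma(X)$ is the disjoint union of these normalized Chow quotients. In particular, $\oM_{0,n}(\PP^m,d)$ is the normalization of $Q\cq\PGL_2$.
\end{theorem}

We can also raise the dimension of the source. Let $V=k^{r+1}$ with $r\geq1$, and let $X$ be any projective normal variety with an action of $T$. Given $c_1,\dots,c_n\in N$ with sum zero, formula \eqref{eq:bundle} defines a projective $X$-bundle $X_\Gamma$ over $(\PP^r)^n$ with an action of $\PGL_{r+1}$. We assume that
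\begin{equation}\label{eq:range}
n\geq r+2,\quad\text{or}\quad n=r+1\text{ and general $c(\GG_m^n)$-orbits in $X$ have dimension $r$}.
\end{equation}
A general point $[\ell,x]$ gives an arrangement of $n$ hyperplanes in $\PP^r$, with complement $U$, and a morphism
\[
f_{\ell,x}:U\lra X,\qquad v\longmapsto c(\ell_1(v),\dots,\ell_n(v))\,x.
\]
If $n\geq r+2$, let $Y$ be the normalized closure of its graph in $\PP^r\times X$. If $n=r+1$, let $Y$ be the normalization of $X$ in $U$. Put $D=Y\smallsetminus U$, with its components labeled as in Section \ref{ss:slices}. We will see that $f:(Y,D)\to X$ is a \emph{stable map} in the sense of Alexeev \cite{Al}: the pair is semi-log canonical (slc) and $K_Y+D$ is $f$-ample. Let $\fM_\Gamma$ be the closure of this family in the stack of all stable maps to $X$.

\begin{theorem}\label{thm:higher}
The stack $\fM_\Gamma$ is proper, and the coarse moduli space of its normalization is the normalization of $X_\Gamma\cq\PGL_{r+1}$.
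\end{theorem}

Finally, we ask whether the normalizations are needed. In the setting of \cite{CS} there is a sharp bound on the dimension up to which they are not.

\begin{theorem}\label{thm:normal}
Let $X$ be a projective normal toric variety and $T_0\subset T$ a subtorus of rank one.
\begin{enumerate}
\item If $\dim X\leq3$, then $X\cq T_0$ is normal.
\item If $X=\PP^4$ and $T_0$ has weights $(-3,-2,0,2,3)$, then $X\cq T_0$ is not normal.
\item If $X=\PP^1$ and $\Gamma$ has contact orders $(1,1,1,1,-4)$, then the normalization map of $X_\Gamma\cq\PGL_2$ is not injective.
\end{enumerate}
\end{theorem}

The restriction to genus zero in Theorem \ref{thm:main} is also necessary; see Remark \ref{rmk:genus}.

\begin{remark}
The closest earlier results are these. Ascher and Molcho \cite{AM} extended \cite{CS} to subtori of any rank, using the stable toric varieties of Alexeev and Brion \cite{AB}. This corresponds to $X$ toric and $n=r+1$ in Theorem \ref{thm:higher}; in that case they also identify the stack structure, which we do not address. When $X$ is a point, Theorem \ref{thm:higher} is due to Kapranov \cite{Ka} and Hacking, Keel, and Tevelev \cite{HKT}, and we borrow their method of slicing toric varieties by a sub-Grassmannian. Already in that case the full moduli space has extra components \cite[\S7]{HKT}, which is why we take a closure. For toric $X$ and arbitrary $n$, Ranganathan \cite{Ra} proved that $\cK_\Gamma(X)$ is irreducible and, when some contact order is trivial, described it as a toroidal modification of $\oM_{0,n}\times X$ and as a tropical compactification. Computing limits of orbits by translating and then specializing is Hu's approach to Chow quotients \cite{Hu}; see also \cite{KT}. Gotou \cite{Go} has recently applied it to a different action of $\PGL_2$, namely conjugation on rational self-maps of $\PP^1$.
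\end{remark}

Section \ref{sec:limits} gives a criterion for two compactifications to have the same normalization. In Section \ref{sec:quasi} we compute limits of $\PGL_2$-orbits of quasimaps, and in Section \ref{sec:coarse} we deduce Theorems \ref{thm:target} and \ref{thm:main}. Theorem \ref{thm:higher} is proved in Section \ref{sec:higher} and Theorem \ref{thm:normal} in Section \ref{sec:normal}. The appendix records the facts we need about stacks of stable maps in higher dimension.

\medskip
\noindent\textbf{Prerequisites:} We use the basic theory of stable maps \cite{FP} and of stable log maps \cite{Ch,AC,GS}. The theory of stable pairs \cite{Ko2,Ko3} enters only in Section \ref{sec:higher} and the appendix.

\section{Limits of orbits and finiteness}\label{sec:limits}
Theorems \ref{thm:main}, \ref{thm:target}, and \ref{thm:higher} assert that the two projections from the closure of a certain correspondence are finite and birational. This can be checked after extending the ground field, so we assume from now on that $k$ is uncountable.

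Let $R=k[[t]]$ and $F=k((t))$. An \emph{arc} in a space is an $F$-point of it. Every finite extension of $F$ has the form $k((t^{1/e}))$, and we freely pass to such extensions. If $S\to W$ is a dominant morphism from a variety to a separated integral algebraic space locally of finite type, then every $k$-point of $W$ is the limit of the image of an arc in $S$. Indeed, in an \'etale chart one chooses a curve through the point whose generic point is in the image of $S$, and lifts it.

For a variety $P$ and a constructible set $Z\subset P_F$, let $\lim Z\subset P$ be the support of the special fiber of the closure of $Z$ in $P_R$. We use the following standard facts. The set $\lim Z$ is unchanged by finite extensions of $F$, and its $k$-points are the limits of arcs in $Z$. Its formation commutes with preimages under smooth morphisms, since these are open. If $P$ is projective and $Z$ is irreducible, then $\lim Z$ has pure dimension $\dim Z$, and it is the support of the limit of $[\overline Z]$ in $C(P)$; see \cite[\S I.3]{Ko1}. Note also that only finitely many effective cycles have a given support and degree.

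\begin{lemma}\label{l:compare}
Let $S$ be a variety, $\sC$ a projective variety, and $\sM$ a separated algebraic space locally of finite type. Let $\phi:S\to\sM$ and $\psi:S\to\sC$ be morphisms, with $\psi$ dominant. Assume that:
\begin{enumerate}
\item $\phi$ and $\psi$ have the same fibers on $k$-points;
\item for every arc $s$ in $S$, the arc $\phi(s)$ has a limit in $\sM$;
\item as $s$ ranges over all arcs, each of $\lim\phi(s)$ and $\lim\psi(s)$ determines the other up to countably many possibilities.
\end{enumerate}
Then the closure of $\phi(S)$ is proper, and $(\phi,\psi)$ identifies its normalization with that of $\sC$.
\end{lemma}
\begin{proof}
Shrinking $S$, we may assume that it is smooth. Let $W\subset\sM\times\sC$ be the closure of the image of $S$. Every $k$-point of $W$ is the limit of an arc in $S$. By (3), the fibers of both projections from $W$ have countably many $k$-points, so they have dimension zero. By (1), both projections are injective on a dense open subset of $W$, hence birational onto the closures of their images.

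The map of normalizations $W^\nu\to\sC^\nu$ is thus separated, locally quasi-finite, and birational. By Zariski's Main Theorem it is an open immersion. Any $k$-point of $\sC^\nu$ is the limit of an arc in $S$. By (2) this arc has a limit in $W$, and so in $W^\nu$. Therefore $W^\nu=\sC^\nu$. It follows that $W^\nu\to\sM$ is proper and quasi-finite. It is then finite and birational onto $\overline{\phi(S)}$, as required.
\end{proof}

\section{Quasimaps associated to stable maps}\label{sec:quasi}
In this section $G=\PGL_2$, we assume $d>0$ or $n\geq3$, and $\oM=\oM_{0,n}(\PP^m,d)$ is the coarse Kontsevich space. A point of $Q$ consists of $n$ marked points and $m+1$ binary forms, whose common zeros we call \emph{base points}. Let $Q^\circ\subset Q$ be the open set where the marked points are distinct and there are no base points. The natural morphism $\phi:Q^\circ\to\oM$ has the $G$-orbits as its nonempty fibers.

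\subsection{The orbit attached to a component}
Let $f:(C,p_1,\dots,p_n)\to\PP^m$ be a prestable map of genus zero and degree $d$. Let $A$ be a component of $C$ and $\rho:C\to A$ the retraction. Given an isomorphism $\alpha:A\to\PP^1$, we define $q(A,\alpha)\in Q$ as follows. Its marked points are the $\alpha\rho(p_i)$. Its forms are $(bs_0,\dots,bs_m)$, where the $s_j$ are coprime and define $f\circ\alpha^{-1}$, and where
\[
\operatorname{div}(b)=\sum_y\deg\big(f|_{\rho^{-1}(y)}\big)\,\alpha(y),
\]
the sum being over the nodes of $C$ on $A$. As $\alpha$ varies, these points form a $G$-orbit $O_A\subset Q$.

\begin{lemma}\label{l:orbit}
If $f$ is stable, then $O_A$ determines, up to isomorphism, the curve $A$ with its set of special points and the map $f|_A$. Moreover $\dim O_A=3$.
\end{lemma}
\begin{proof}
We recover $f\circ\alpha^{-1}$ from $q(A,\alpha)$ by removing the common factor $b$. By stability, each branch $\rho^{-1}(y)$ has positive degree or contains a marked point. So the marked points and base points of $q(A,\alpha)$ are exactly the images of the special points of $A$. The stabilizer of $q(A,\alpha)$ therefore preserves $f|_A$ and the set of special points, and it is finite by stability.
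\end{proof}

\subsection{Degenerations of orbits}
Consider the graph space $\oM^{+}=\oM_{0,n}(\PP^m\times\PP^1,(d,1))$. A point $(C',f',\alpha')$ of it has a unique component $A'$ which $\alpha':C'\to\PP^1$ does not contract. There are morphisms
\[
\pi:\oM^+\lra\oM,\qquad\epsilon:\oM^+\lra Q.
\]
The first forgets $\alpha'$ and stabilizes. The second sends $(C',f',\alpha')$ to $q(A',\alpha'|_{A'})$. For $n=0$, the fact that $\epsilon$ is a morphism is Givental's main lemma \cite{Gi}; see \cite[Lemma 2.6]{LLY} for a proof. The general case follows by using the forgetful and evaluation maps.

\begin{proposition}\label{prop:limit}
Let $q$ be an arc in $Q^\circ$, and let $f:C\to\PP^m$ be the stable map $\lim\phi(q)$. Then
\[
\lim\,(G_F\,q)=\bigcup_{A}\overline{O_A},
\]
where $A$ runs over the irreducible components of $C$.
\end{proposition}
\begin{proof}
After a finite extension, $q$ extends to a stable map $\cC\to\PP^m$ over $R$ with special fiber $f$. Given $A$, choose a section $\sigma$ of $\cC$ through a point of $A$ at which $C$ is smooth. On $C$, the bundle $\cO(\sigma)$ has degree one on $A$ and degree zero on the other components, so it is globally generated with $h^0=2$ and $h^1=0$. It therefore defines a map $\cC\to\PP^1_R$ which is an isomorphism on the generic fiber and on $A$. We obtain an $R$-point of $\oM^+$. Its image under $\epsilon$ has generic point in $G_Fq$ and special point in $O_A$. Since $\lim(G_Fq)$ is closed and $G$-invariant, it contains $\overline{O_A}$.

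For the other inclusion, note that the image of $(\pi,\epsilon)$ is closed and contains the graph of $\phi$. Hence
\[
\lim(G_Fq)\subset\epsilon(\pi^{-1}[f]).
\]
Let $(C',f',\alpha')$ be a point of $\pi^{-1}[f]$. Every component other than $A'$ is contracted by $\alpha'$, so it is stable for $f'$. If $A'$ is also stable for $f'$, then $f'\simeq f$, and $\epsilon$ sends our point into some $O_A$.

Otherwise $f'$ contracts $A'$ to a point $x$, and $A'$ has one or two special points. The quasimap $q(A',\alpha')$ is then determined, up to finitely many choices, by $x$ and the positions of these special points in $\PP^1$. If there is one special point, we use that $x\in f(C)$, a set of dimension at most one. If there are two, then stabilization contracts $A'$ to a node or a marked point of $C$, so $x$ lies in a finite set. In both cases these quasimaps form a set of dimension at most two. As $\lim(G_Fq)$ has pure dimension three, it is contained in $\bigcup\overline{O_A}$.
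\end{proof}

\begin{corollary}\label{cor:kontsevich}
Let $Q'\subset Q$ be an irreducible $G$-invariant closed subvariety which meets $Q^\circ$, and let $\oM'\subset\oM$ be the closure of $\phi(Q'\cap Q^\circ)$. Then $\oM'$ and $Q'\cq G$ have the same normalization. A point of this normalization lying over $[f:C\to\PP^m]$ maps to a cycle with support $\bigcup_A\overline{O_A}$.
\end{corollary}
\begin{proof}
We apply Lemma \ref{l:compare} to a dense open set $S\subset Q'\cap Q^\circ$ on which $\psi(q)=[\overline{Gq}]$ is a morphism. Condition (1) holds because both maps separate exactly the orbits, and (2) holds because $\oM$ is proper.

By Proposition \ref{prop:limit}, the limit stable map determines the support of the limit cycle, and so determines the cycle up to finitely many choices. Conversely, by Lemma \ref{l:orbit} the $O_A$ are the dense orbits in the components of this support. By the same lemma, the cycle thus determines a finite list of maps from $\PP^1$, each with a finite set of special points, which contains every component of the limit stable map. That stable map is obtained by choosing finitely many members of the list, possibly with repetition, gluing special points in pairs, and labeling the remaining ones. There are countably many ways to do this, so (3) holds.

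The last assertion follows from Proposition \ref{prop:limit}, since every point of the normalization is the limit of an arc in $S$.
\end{proof}

\section{Chow quotients as coarse moduli spaces}\label{sec:coarse}
We use two results on stable log maps. First, if $X$ is projective and generalized Deligne--Faltings, then $\cK_\Gamma(X)$ is a proper Deligne--Mumford stack, and the forgetful map to the Kontsevich stack of $X$ is representable and finite \cite{Ch,AC}.

Second, suppose that $X$ is log smooth and that $H^1(C,f^*T^{\log}_X)=0$ for all maps $f:C\to X$ in $\cK_\Gamma(X)$. Then $\cK_\Gamma(X)$ is log smooth; in particular it is normal and $\cK_\Gamma^\circ(X)$ is dense. This is proved for toric $X$ in \cite[Prop 2.1]{CS}, by an argument that uses only this vanishing.

\begin{proof}[Proof of Theorem \ref{thm:target}]
A non-degenerate log map has smooth source $C$, and the log structure of $C$ is a subsheaf of $\cO_C$. It is therefore determined by its underlying stable map. The parameterizations of the source form a $\PGL_2$-torsor over the irreducible stack $\cK'\cap\cK_\Gamma^\circ(X)$, so $Q'$ is irreducible and invariant.

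Let $\sK$ be the coarse space of the normalization of $\cK'$. It is normal, and it maps finitely onto the variety $\oM'$ of Corollary \ref{cor:kontsevich}. By the previous paragraph this map is injective on a dense open set, hence birational. So $\sK$ is the normalization of $\oM'$, and the corollary gives the first claim.

Now suppose that $T_X^{\log}$ is nef. If $A$ is a component of a genus zero curve $C$ and $y\in A$, then $f^*T_X^{\log}|_A$ and $f^*T_X^{\log}|_A(-y)$ have vanishing $H^1$. Removing the leaves of the dual graph one at a time gives $H^1(C,f^*T_X^{\log})=0$. Thus $\cK_\Gamma(X)$ is the disjoint union of its irreducible components, and each is normal and meets $\cK^\circ_\Gamma(X)$. For $X=\PP^m$ with the trivial log structure, the parameterized non-degenerate maps form the irreducible set $Q^\circ$, so there is one component and $Q'=Q$.
\end{proof}

For toric targets it remains to identify $Q'$. Let $M=N^\vee$. Embed $X$ equivariantly in $\PP^m$, in such a way that it lies in no hyperplane, with coordinates $x_j$ of weight $u_j\in M$. Set $a_i=-\min_j\langle u_j,c_i\rangle$.

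\begin{proposition}\label{prop:toric}
If $X$ is toric, then $\cK_\Gamma(X)$ is irreducible, and the corresponding subvariety $Q'\subset Q$ is equivariantly isomorphic to $X_\Gamma$.
\end{proposition}
\begin{proof}
Let $f:(\PP^1,p_1,\dots,p_n)\to X$ be non-degenerate, and choose a linear form $\ell_i$ vanishing at $p_i$. For $u\in M$, both $f^*\chi^u$ and $f_{\ell,1}^*\chi^u$ have divisor $\sum\langle u,c_i\rangle p_i$. Hence $f=f_{\ell,x}$ for some $x\in T$. Conversely, the maps $f_{\ell,x}$ with $x\in T$ and the $\ell_i$ pairwise non-proportional form a family of non-degenerate log maps of type $\Gamma$ over an irreducible base. So $\cK_\Gamma^\circ(X)$ is irreducible. It is dense in $\cK_\Gamma(X)$ because $T_X^{\log}$ is trivial.

In coordinates, $f_{\ell,x}$ is given by the forms
\begin{equation}\label{eq:forms}
x_j\prod_{i=1}^n\ell_i^{\langle u_j,c_i\rangle+a_i},\qquad j=0,\dots,m.
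\end{equation}
They all have degree $\sum a_i$, and by the choice of the $a_i$ they have no common zero. Thus $d=\sum a_i$.

The forms \eqref{eq:forms} make sense, and are not all zero, for every $(\ell,x)\in E\times X$. The action of $h\in\GG_m^n$ multiplies all of them by $\prod h_i^{a_i}$. Together with the zeros of the $\ell_i$, they therefore define a $\PGL_2$-equivariant morphism $X_\Gamma\to Q$ of projective schemes over $(\PP^1)^n$. On each fiber it is the embedding $X\subset\PP^m$ followed by a linear embedding. So it is a closed immersion. The parameterized non-degenerate maps form a dense open subset of its image, which is therefore $Q'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The log tangent bundle of $X$ is trivial, so the result follows from Theorem \ref{thm:target} and Proposition \ref{prop:toric}.
\end{proof}

\begin{remark}\label{rmk:genus}
Theorem \ref{thm:main} does not extend to all genera, for any choice of toric variety and group. Take $X=\PP^1$, genus one, and contact orders $(11,-11)$. The sources of the non-degenerate maps are exactly the curves $(C,p_1,p_2)$ with $p_1-p_2$ of order $11$. So a component of $\cK_\Gamma(X)$ dominates the modular curve $X_1(11)$, which has genus one. But every Chow quotient of a toric variety is unirational.
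\end{remark}

\section{Stable maps from hyperplane arrangements}\label{sec:higher}
In this section we are in the setting of Theorem \ref{thm:higher}, and $G=\PGL(V)$. We view $\ell\in E$ as a linear map $V\to k^n$. Let $H=\GG_m^n/\GG_m\subset\PP^{n-1}$, and let $\Gr$ be the Grassmannian of $(r+1)$-dimensional subspaces of $k^n$. Let $H$ act on $\Gr\times X$ by
\[
h*(L,x)=(h^{-1}L,\,c(h)x).
\]
Let $\Gr_e\subset\Gr$ be the locus of subspaces containing $e=(1,\dots,1)$, and put $B=\Gr_e\times X$. For $L\in\Gr$, put $U_L=\PP(L)\cap H$. Then $h*(L,x)\in B$ if and only if $h\in U_L$.

Since $X$ is normal, it has an equivariant embedding in some $\PP^m$ with diagonal action, and we may assume that it lies in no hyperplane. Let $S\subset E\times X$ be a smooth dense open set on which all maximal minors of $\ell$ and all coordinates of $x$ are nonzero, and on which $\psi(\ell,x)=[\overline{G[\ell,x]}]$ is a morphism to $X_\Gamma\cq G$. For a point or an arc $s=(\ell,x)$ in $S$, we write $L=\ell(V)$ and
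\[
O_s=G[\ell,x]\subset X_\Gamma,\qquad\Omega_s=U_L*(L,x)\subset B.
\]
Directly from the definitions, $O_s=O_{s'}$ if and only if $(L,x)$ and $(L',x')$ lie in the same $H$-orbit.

\subsection{A Gelfand--MacPherson correspondence}
The next result is a twisted form of the correspondence of \cite{GM} and \cite[\S2.2]{Ka}.

\begin{proposition}\label{prop:GM}
For arcs $s$ in $S$, the sets $\lim O_s$ and $\lim\Omega_s$ determine each other.
\end{proposition}
\begin{proof}
Let $X_\Gamma'\subset X_\Gamma$ be the open set where $\ell$ is injective, and let
\[
I=\{([\ell,x],[v])\in X'_\Gamma\times\PP(V):\ell_i(v)\neq0\text{ for all }i\}.
\]
The projection $a:I\to X'_\Gamma$ is smooth and surjective. Define $b:I\to B$ by $b([\ell,x],[v])=\ell(v)*(\ell(V),x)$. Using $\GG_m^n$ to arrange $\ell(v)=e$, we identify $I$ with the space of points $(L,x)\in B$ together with an isomorphism $V\simeq L$ up to scale. Thus $b$ is a $G$-torsor, and $a^{-1}(O_s)=b^{-1}(\Omega_s)$. Passing to limits,
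\[
a^{-1}(\lim O_s)=b^{-1}(\lim\Omega_s).
\]
It is therefore enough to show that $X'_\Gamma\cap\lim O_s$ is dense in $\lim O_s$.

Let $y$ be a $k$-point of $\lim O_s$. It is the limit of an arc in $O_s$. Rescaling the linear forms, we represent this arc by $(\ell',x')\in E(R)\times X(R)$, so that $y=[\ell'_0,x'_0]$, where the subscript denotes reduction modulo $t$. Choose an isomorphism $\ell''$ from $V_R$ onto the saturation of $\ell'(V_R)$ in $R^n$. Then $\ell'=\ell''\circ\xi$ for an endomorphism $\xi$ of $V_R$ which is invertible over $F$. The map $\ell''_0$ is injective. None of its coordinates is zero, since this is true of $\ell_0'=\ell_0''\circ\xi_0$. As the arc $[\ell'',x']$ lies in $O_s$, the point $y''=[\ell''_0,x'_0]$ lies in $X_\Gamma'\cap\lim O_s$. Finally,
\[
y=\lim_{z\to0}\,[\ell_0''\circ(\xi_0+z\cdot\mathrm{id}),\,x_0']
\]
lies in the closure of $Gy''\subset X_\Gamma'\cap\lim O_s$.
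\end{proof}

\begin{corollary}\label{cor:torus}
If $n=r+1$, then $X_\Gamma\cq G$ and $X\cq c(H)$ have the same normalization.
\end{corollary}
\begin{proof}
Here $B=X$ and $\Omega_s=c(H)x$. After shrinking $S$, apply Lemma \ref{l:compare} to $\psi$ and the map $s\mapsto[\overline{\Omega_s}]\in C(X)$.
\end{proof}

\subsection{Stable maps as slices of toric varieties}\label{ss:slices}
In the Segre--Pl\"ucker embedding $\Gr\times X\subset\PP^{m'}$, we have
\[
h*(L,x)=\big(\lambda_j(s)\chi^{w_j}(h)\big)_j,
\]
where the $\lambda_j$ are units on $S$ and the $w_j$ are characters of $H$. By \eqref{eq:range}, the differences of the $w_j$ span a sublattice of finite index; for $n\geq r+2$ the Pl\"ucker weights already do. Let $Z$ be the normalization of $\PP^{m'}$ in $H$ under the map $(\chi^{w_j})_j$. It is a projective toric variety with torus $H$. We index its boundary divisors by the primitive generators $\rho$ of the rays of its fan.

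We use two families $\cZ$ of $H$-varieties. Each has horizontal boundary $\Delta=\sum\Delta_\rho$, and an equivariant map $g=(\gamma,f):\cZ\to\Gr\times X$ which is finite on fibers. The first is $Z\times S\to S$, where $g$ extends $(h,s)\mapsto h*(L,x)$.

The second is attached to an arc $s$ in $S$. Write $\lambda_j(s)=\varepsilon_jt^{\nu_j}$ with $\varepsilon_j\in R^*$. Normalize $\AA^1\times\PP^{m'}$ in $\GG_m\times H$ under the map $(t,h)\mapsto(t,(t^{\nu_j}\chi^{w_j}(h))_j)$. The result is a toric variety, whose fan consists of the domains of linearity of
\[
(a,y)\longmapsto\min_j\,(a\nu_j+\langle w_j,y\rangle),\qquad a\geq0.
\]
After extracting a root of $t$, every ray with $a>0$ contains a lattice point with $a=1$, so the fiber $Z_0$ over $t=0$ is reduced. Let $\cZ$ be the base change to $R$. Rescaling the coordinates by the $\varepsilon_j$ gives the map $g$. The generic fiber of this family is the pullback of the first family along $s$.

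A toric variety with its full boundary is log canonical and has trivial log canonical class. Hence in both cases $(\cZ,\Delta)$ is a locally stable family, the $\Delta_\rho$ are flat over the base, and the relative log canonical sheaf is trivial. Put
\[
\cY=g^{-1}(B),\qquad\cD_\rho=\cY\cap\Delta_\rho,\qquad\cD=\sum\cD_\rho.
\]

\begin{lemma}\label{l:slice}
In both cases, the action map $\mu:H\times\cY\to\cZ$ is smooth of relative dimension $r$, and $f:(\cY,\cD)\to X$ is a family of stable maps with relative log canonical sheaf $\gamma^*\cO(1)$.
\end{lemma}
\begin{proof}
We follow \cite{HKT}. The map $(h,L)\mapsto(h^{-1}L,h^{-1})$ identifies $H\times\Gr_e$ with an open subset of the tautological $\PP^r$-bundle over $\Gr$. So the action map $H\times\Gr_e\to\Gr$ is smooth of relative dimension $r$. By equivariance, $\mu$ is its base change along $\gamma$.

Since $\mu^{-1}(\Delta_\rho)=H\times\cD_\rho$, the pairs $(\cY,\cD)$ and $(\cZ,\Delta)$ agree locally in the smooth topology. Thus $\cY$ is normal, $(\cY,\cD)$ is locally stable of relative dimension $r$, and the $\cD_\rho$ are flat over the base. For the same reason, the fiber over $s\in S$ contains $U_L$ as a dense open set, with complement the boundary. These fibers are irreducible, so the special fiber over $R$ is connected.

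Let $\mathcal Q$ be the universal quotient bundle on $\Gr$. Then $\cY$ is the zero scheme of the section $e$ of $\gamma^*\mathcal Q$, and it has the expected codimension $n-r-1$. Where $\cZ$ is smooth over the base, adjunction shows that the relative log canonical sheaf of $(\cY,\cD)$ is $\gamma^*\det\mathcal Q=\gamma^*\cO(1)$. The complement of this locus has codimension at least two in $\cZ$, and hence in $\cY$, so the formula holds everywhere. Since $(\gamma,f)$ is finite on fibers, this sheaf is $f$-ample on every fiber.
\end{proof}

By flatness, the set of $\rho$ for which $D_\rho$ is empty is the same for all fibers. We discard these indices and use the others as labels.

The fiber $Y_s$ over $s\in S$ is the normalization of $B$ in $U_L$. It is the variety $Y$ of the introduction. For $n=r+1$ this is clear. For $n\geq r+2$, the coordinates of $\gamma$ on $U_L$ are nonzero multiples of the squarefree monomials of degree $n-r-1$. These have no common zero on $\PP(L)$, because at most $r$ coordinates vanish at any point. So $\gamma$ extends to a finite map on $\PP(L)$, and the normalized graph closure is finite over $B$.

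\begin{lemma}\label{l:fibers}
Two $k$-points $s,s'$ of $S$ give isomorphic stable maps if and only if $O_s=O_{s'}$.
\end{lemma}
\begin{proof}
If $h*(L',x')=(L,x)$, then translation by $h$ on $Z$ restricts to an isomorphism of stable maps $Y_s\to Y_{s'}$. Conversely, let $\theta:Y_s\to Y_{s'}$ be an isomorphism. Since $\mu$ is smooth, a character $\chi^w$ of $H$ has divisor $\sum\langle w,\rho\rangle D_\rho$ on both varieties. As $\theta$ preserves the labels, $\theta^*\chi^w/\chi^w$ is constant. So $\theta|_{U_L}$ is translation by some $h\in H$, and $L'=hL$. Compatibility with the maps to $X$ gives $c(h)x'=x$.
\end{proof}

\subsection{Comparison of the limits}
Let $s$ be an arc in $S$, and let $f:(Y_0,D_0)\to X$ be the special fiber of the second family. Since $g$ is proper and $U_L$ is dense in $\cY$, we have $\lim\Omega_s=g(Y_0)$.

\begin{proposition}\label{prop:countable}
Each of the set $g(Y_0)\subset B$ and the isomorphism class of the stable map $f:(Y_0,D_0)\to X$ determines the other up to countably many possibilities.
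\end{proposition}
\begin{proof}
The components of $Z_0$ correspond to the rays with generators $(1,v)$. The open stratum $Z_v^\circ$ of such a component is a free $H$-orbit. Every other stratum of $Z_0$ corresponds to a cone with at least two rays, so it lies in $\Delta$ or in two components of $Z_0$. Hence $\coprod Z_v^\circ$ is the smooth locus of $Z_0\smallsetminus\Delta$. Put $U_v=Y_0\cap Z_v^\circ$, and consider only those $v$ for which it is nonempty. By Lemma \ref{l:slice}, $\coprod U_v$ is the smooth locus of $Y_0\smallsetminus D_0$, and it is dense in $Y_0$. Choose a point of $Z_v^\circ$, with image $(L_v,x_v)$ under $g$. This identifies $Z_v^\circ$ with $H$, and then
\begin{equation}\label{eq:component}
U_v=U_{L_v},\qquad g(h)=h*(L_v,x_v).
\end{equation}

Suppose first that the stable map is given. It determines the varieties $U_v$ and the maps $f|_{U_v}$. By \eqref{eq:component}, there is an embedding $\iota:U_v\to H$ such that
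\[
\gamma(u)=\iota(u)^{-1}\cdot\big(\text{linear span of }\iota(U_v)\big).
\]
This expression is unchanged when $\iota$ is translated by an element of $H$. The group $\cO(U_v)^*/k^*$ is finitely generated, so there are countably many morphisms $U_v\to H$ up to translation. There are thus countably many possibilities for $g|_{U_v}$, and for $g(Y_0)=\bigcup\overline{g(U_v)}$.

Now suppose that $g(Y_0)$ is given. Since $g$ is finite, its irreducible components are the $\overline{g(U_v)}$. A general point of such a component lies in the orbit $H*(L_v,x_v)$. So $g(Y_0)$ determines the finite set of these orbits. Fix a representative of each; we may take $(L_v,x_v)$ to be one of them. By \eqref{eq:component}, the maps $U_v\to B$ then belong to a fixed finite list. The normalization $Y_0^\nu$ is the disjoint union of the normalizations of $B$ in the $U_v$. This leaves countably many possibilities for the finite map $Y_0^\nu\to B$ together with the open set $\coprod U_v$.

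Fix one of these. The conductor $\overline D$ and the preimages of the $D_{\rho,0}$ are reduced divisors in $Y_0^\nu\smallsetminus\coprod U_v$, so there are finitely many choices for them. The gluing involution $\tau$ of the normalization $\overline D^\nu$ commutes with the finite map $\overline D^\nu\to B$, so there are finitely many choices for $\tau$. A demi-normal scheme is determined by its normalization, conductor, and gluing involution \cite[Prop 5.3]{Ko2}. These choices therefore determine $(Y_0,D_0)$. They also determine $f$, since $Y_0$ is reduced.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:higher}]
By Proposition \ref{prop:stack} and the Keel--Mori theorem, the stack of stable maps to $X$ has a separated coarse space $\sM$, locally of finite type. The first family gives a morphism $\phi:S\to\sM$. We apply Lemma \ref{l:compare} to $\phi$ and $\psi:S\to X_\Gamma\cq G$. Condition (1) is Lemma \ref{l:fibers}. Condition (2) is Lemma \ref{l:slice} for the second family. Condition (3) follows from Propositions \ref{prop:GM} and \ref{prop:countable}, because $\lim\psi(s)$ has support $\lim O_s$.

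So $\overline{\phi(S)}$ is proper and has the same normalization as $X_\Gamma\cq G$. Since $\overline{\phi(S)}$ is the coarse space of $\fM_\Gamma$, and taking coarse spaces commutes with normalization, the theorem follows.
\end{proof}

\begin{remark}
Every $k$-point of $\fM_\Gamma$ is the special fiber of one of the families $\cY\to\Spec R$. With the divisorial log structures given by $\cD+Y_0$ and $t$, this family is log smooth, by Lemma \ref{l:slice}. If $X$ is toric, then $f$ sends the complement of $\cD+Y_0$ into $T$, so it is a log map. Thus every stable map in $\fM_\Gamma$ underlies a log map to $X$ whose source is log smooth over the standard log point.
\end{remark}

\section{Normality of Chow quotients}\label{sec:normal}
In this section we prove Theorem \ref{thm:normal}. For parts (1) and (2), let $v\in N$ generate the cocharacter lattice of $T_0$, let $M'=v^\perp\cap M$, and let $\pr:N_\RR\to N_\RR/\RR v$ be the projection. The variety $X\cq T_0$ is the closure of a free $T/T_0$-orbit in a projective space. It is therefore covered by charts $\Spec k[\Lambda]$, one for each fixed point, where $\Lambda$ is a monoid generating $M'$. By \cite{KSZ}, the saturation of $\Lambda$ is $\kappa^\vee\cap M'$, where $\kappa$ is the intersection of the projections of all cones of $X$ which meet some general line parallel to $v$.

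\begin{proof}[Proof of Theorem \ref{thm:normal}(1)]
We may assume $\dim X\geq2$. The line passes through maximal cones $\sigma_0,\dots,\sigma_p$, separated by walls $\tau_1,\dots,\tau_p$. Thus $\kappa=\bigcap\pr(\tau_i)$, and $\kappa^\vee$ is the sum of the cones $C_i=\tau_i^\vee\cap M'_\RR$.

The edge of the polytope of $X$ dual to $\tau_i$ is not orthogonal to $v$. Linearize the $T_0$-action at the level of a rational interior point of this edge. Then $\Spec k[C_i\cap M']$ is an open chart of the GIT quotient. The Chow quotient has a regular birational morphism to this GIT quotient \cite[Thm 0.4.3]{Ka}. It is equivariant and $\kappa\subset\pr(\tau_i)$, so $C_i\cap M'\subset\Lambda$.

For $0<i<p$ the line meets $\sigma_i$ in a bounded segment, so $\pr(\sigma_i)$ is strictly convex. Its dual is full-dimensional and lies in $C_i\cap C_{i+1}$. So the $C_i$ form a chain of overlapping subcones of the strictly convex cone $\kappa^\vee$, which has dimension at most two. Their union is then convex, and equals $\kappa^\vee$. Hence $\Lambda=\kappa^\vee\cap M'$.
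\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:normal}(2)]
Index the coordinates $x_j$ by their weights $j\in\{-3,-2,0,2,3\}$. Then $M'$ is the rank three lattice of exponents $\alpha$ with $\sum\alpha_j=\sum j\alpha_j=0$. Consider the linear function
\[
\delta(\alpha)=2\alpha_2+3\alpha_3=2\alpha_{-2}+3\alpha_{-3}
\]
on $M'$. It takes the value $1$ at $\alpha^*=(-1,2,-2,2,-1)$.

The Chow form of $\overline{T_0x}$ is the resultant of the sextics $\Phi_a=\sum a_jx_jz^{j+3}$ and $\Phi_b=\sum b_jx_jz^{j+3}$. Expand it as $\sum R_\alpha(a,b)x^\alpha$. The nonzero $R_\alpha$ have distinct multidegrees, so $X\cq T_0$ is the closure of the image of $x\mapsto(x^\alpha)_{R_\alpha\neq0}$. Each $R_\alpha$ is invariant under $\mathrm{SL}_2$ acting on the pair $(a,b)$. To decide whether it vanishes, we may therefore set $a_0=1$ and $b_0=0$. The resultant then equals
\[
(b_{-3}b_3)^3\,x_{-3}^3x_0^6x_3^3\prod_{\Phi_b(\zeta)=0}\big(1+\varphi(\zeta)\big),\qquad\varphi(z)=\sum_{j\neq0}a_j\frac{x_j}{x_0}z^j.
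\]
So $X\cq T_0$ has a chart $\Spec k[\Lambda]$, where $\Lambda$ is generated by the exponents of $x$ in $\prod(1+\varphi(\zeta))$.

A power sum $\sum\zeta^i$ has only powers of $b_3x_3$ in its denominator if $i\geq0$, and only powers of $b_{-3}x_{-3}$ if $i\leq0$. Hence every exponent $\alpha\in M'$ occurring in a power sum $\sum\varphi(\zeta)^l$ has $\alpha_{\pm2}\geq0$, and also $\alpha_3\geq0$ or $\alpha_{-3}\geq0$. By one of the two formulas for $\delta$, the integer $\delta(\alpha)$ lies in the monoid generated by $2$ and $3$. Newton's identities now give
\[
\delta(\Lambda)\subset\{0,2,3,4,\dots\}.
\]

The part of $\prod(1+\varphi(\zeta))$ of degree $-1$ in $x_0$ is $\sum\varphi(\zeta)$. Since $\Phi_b$ has no terms of degrees $2$, $3$, or $4$, we have $\sum\zeta^i=(-b_2x_2/b_3x_3)^i$ for $i=2,3$, and symmetrically for $i=-2,-3$. So the monomials $x_2^3/(x_0x_3^2)$ and $x_{-2}^3/(x_0x_{-3}^2)$ occur. Their exponents $\alpha',\alpha''\in\Lambda$ span $\ker\delta$ rationally. As $\Lambda$ has rank three, it also contains an element with $\delta>0$. For $l\gg0$, the lattice point $\alpha^*+l(\alpha'+\alpha'')$ therefore lies in the cone spanned by $\Lambda$. It has $\delta=1$, so it is not in $\Lambda$. Thus $\Lambda$ is not saturated.
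\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:normal}(3)]
Let $\sK$ be the coarse space of $\cK_\Gamma(\PP^1)$, and let $y\in\sK$ be the limit of the arc
\[
f_t(z)=t^{-2}(z^2-t^2)\big((z-1)^2-t^2\big),\qquad(p_1,\dots,p_5)=(t,-t,1+t,1-t,\infty).
\]
The stable map underlying $y$ has a contracted component $A_0$ containing $p_5$, and two tails $A_1$ and $A_2$. On each tail the map is $w\mapsto w^2-1$, with the node at $w=\infty$ and two marked points at $w=\pm1$.

Let $\theta$ be the involution of $\sK$ and of $X_\Gamma$ that exchanges $p_3$ and $p_4$. It preserves $O_{A_0}$ and $O_{A_1}$, on which these points coincide. It preserves $O_{A_2}$ because of the symmetry $w\mapsto-w$. By Corollary \ref{cor:kontsevich}, it preserves each component of the cycle of $y$. So $y$ and $\theta y$ have the same image in $X_\Gamma\cq\PGL_2$.

To see that $\theta y\neq y$, consider the rational function $\eta=(p_1-p_2)/(p_3-p_4)$ on $\sK$, computed in any coordinate with $p_5=\infty$. Any arc of non-degenerate maps with limit $y$ can be written as
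\[
f(z)=\lambda(z^2-a^2)\big((z-1)^2-b^2\big),\qquad p_1=a,\quad p_3=1+b,
\]
with $a,b\to0$. The coordinates on the tails are $z/a$ and $(z-1)/b$. So both $f(0)=-\lambda a^2(1-b^2)$ and $f(1)=-\lambda b^2(1-a^2)$ tend to $-1$, and $\eta=a/b$ tends to $\pm1$. If $\theta y=y$, then both signs occur, along $f_t$ and $\theta f_t$. The closure of the graph of $\eta$ then has a fiber of exactly two points over $y$. Since $\sK$ is normal, this contradicts Zariski's connectedness theorem.
\end{proof}

\appendix
\section{The stack of stable maps from pairs}
Moduli spaces of stable maps were constructed by Alexeev \cite{Al} for surfaces and by Dervan and Ross \cite{DR} in higher dimension. We need only a weak statement, but with labeled boundary divisors. We derive it from \cite{Ko3} by the familiar device of adding the pullback of an ample divisor.

We use two theorems from that book. Stable pairs of fixed dimension and volume, with marked divisors of coefficient one, form a proper Deligne--Mumford stack \cite[Thm 8.2]{Ko3}. Let $\mathcal{SP}$ denote the disjoint union of these stacks over all volumes. The marked divisors in a family are K-flat relative Mumford divisors, and such divisors on a projective family are parameterized by a separated scheme \cite[Thm 7.3]{Ko3}. Flat relative Mumford divisors are K-flat.

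Fix a projective variety $X$, a dimension $r$, and a finite set of labels $\rho$. Let $\fM(X)$ be the stack of proper locally stable families of marked pairs $(Y,D=\sum D_\rho)$, in the sense of \cite[\S8.2]{Ko3}, together with a morphism $f:Y\to X$. We require the geometric fibers to be connected of dimension $r$, and $K_Y+D$ to be $f$-ample on them.

\begin{proposition}\label{prop:stack}
$\fM(X)$ is a separated Deligne--Mumford stack, locally of finite type.
\end{proposition}
\begin{proof}
For an effective Cartier divisor $A$ on $X$, let $\fM_A\subset\fM(X)$ be the locus where $f^*A$ is a Mumford divisor and $(Y,D+f^*A)$ is a stable pair. It is open, by the openness of ampleness and of the slc condition \cite[Cor 4.45]{Ko3}. By Bertini's theorem, any two geometric points of $\fM(X)$ lie in a common $\fM_A$, with $A$ general in a sufficiently ample linear system. So the $\fM_A\times\fM_A$ cover $\fM(X)\times\fM(X)$, and it suffices to prove the proposition for $\fM_A$.

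Forgetting $f$ and recording $f^*A$ as one more marked divisor gives a morphism $\fM_A\to\mathcal{SP}$. Adding or removing a relative Cartier divisor does not affect the base change conditions on the log pluricanonical sheaves. So the fiber over a family $(Y,D+D')\to S$ is the locus in $\Hom_S(Y,X\times S)$ where $f^*A$ is a relative Mumford divisor and equals $D'$. The first condition is open, and the second is closed by the separatedness recalled above. Hence $\fM_A\to\mathcal{SP}$ is representable, separated, and locally of finite type.
\end{proof}

\begin{thebibliography}{HKT}
\bibitem[AC]{AC} D. Abramovich and Q. Chen, \emph{Stable logarithmic maps to Deligne--Faltings pairs II}, Asian J. Math. 18 (2014).
\bibitem[Al]{Al} V. Alexeev, \emph{Moduli spaces $M_{g,n}(W)$ for surfaces}, in Higher-dimensional complex varieties (Trento, 1994), de Gruyter, 1996, 1--22.
\bibitem[AB]{AB} V. Alexeev and M. Brion, \emph{Stable spherical varieties and their moduli}, Int. Math. Res. Pap. (2006), 1--57.
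\bibitem[AM]{AM} K. Ascher and S. Molcho, \emph{Logarithmic stable toric varieties and their moduli}, Algebr. Geom. 3 (2016).
\bibitem[Ch]{Ch} Q. Chen, \emph{Stable logarithmic maps to Deligne--Faltings pairs I}, Ann. of Math. 180 (2014).
\bibitem[CS]{CS} Q. Chen and M. Satriano, \emph{Chow quotients of toric varieties as moduli of stable log maps}, Algebra Number Theory 7 (2013), 2313--2329; arXiv:1201.3406.
\bibitem[DR]{DR} R. Dervan and J. Ross, \emph{Stable maps in higher dimensions}, Math. Ann. 374 (2019), 1033--1073.
\bibitem[FP]{FP} W. Fulton and R. Pandharipande, \emph{Notes on stable maps and quantum cohomology}, Proc. Sympos. Pure Math. 62, Part 2, Amer. Math. Soc., 1997.
\bibitem[GM]{GM} I. Gelfand and R. MacPherson, \emph{Geometry in Grassmannians and a generalization of the dilogarithm}, Adv. Math. 44 (1982).
\bibitem[Gi]{Gi} A. Givental, \emph{Equivariant Gromov--Witten invariants}, Int. Math. Res. Not. (1996).
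\bibitem[Go]{Go} R. Gotou, \emph{Chow quotient moduli space of dynamical systems on the projective line and rescaling limits}, arXiv:2609.07668.
\bibitem[GS]{GS} M. Gross and B. Siebert, \emph{Logarithmic Gromov--Witten invariants}, J. Amer. Math. Soc. 26 (2013).
\bibitem[HKT]{HKT} P. Hacking, S. Keel, and J. Tevelev, \emph{Compactification of the moduli space of hyperplane arrangements}, J. Algebraic Geom. 15 (2006).
\bibitem[Hu]{Hu} Y. Hu, \emph{Topological aspects of Chow quotients}, J. Differential Geom. 69 (2005).
\bibitem[Ka]{Ka} M. Kapranov, \emph{Chow quotients of Grassmannians I}, Adv. Soviet Math. 16, Part 2, Amer. Math. Soc., 1993.
\bibitem[KSZ]{KSZ} M. Kapranov, B. Sturmfels, and A. Zelevinsky, \emph{Quotients of toric varieties}, Math. Ann. 290 (1991).
\bibitem[KT]{KT} S. Keel and J. Tevelev, \emph{Geometry of Chow quotients of Grassmannians}, Duke Math. J. 134 (2006).
\bibitem[Ko1]{Ko1} J. Koll\'ar, \emph{Rational curves on algebraic varieties}, Springer, 1996.
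\bibitem[Ko2]{Ko2} J. Koll\'ar, \emph{Singularities of the minimal model program}, Cambridge Tracts in Math. 200, 2013.
\bibitem[Ko3]{Ko3} J. Koll\'ar, \emph{Families of varieties of general type}, Cambridge Tracts in Math. 231, 2023.
\bibitem[LLY]{LLY} B. Lian, K. Liu, and S.-T. Yau, \emph{Mirror principle I}, Asian J. Math. 1 (1997).
\bibitem[Ra]{Ra} D. Ranganathan, \emph{Skeletons of stable maps I: rational curves in toric varieties}, J. Lond. Math. Soc. 95 (2017).
\end{thebibliography}

\end{document}
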